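\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\<{\langle}
\def\>{\rangle}
\def\G{\Gamma}
\def\Z{\mathbb{Z}}
\def\dom{{\rm dom}}
\def\BS{{\rm BS}}
\def\LL{\mathcal{L}}

\begin{document}

\title[Developability of small permutoids]{Undecidability and the developability of permutoids with seven elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{permutoid} is a system of partial permutations, including the identity, in which each partial product has at most one extension. Confirming a conjecture of Cameron, Bridson and Wilton showed that one cannot decide whether a finite permutoid extends to a system of permutations of a finite set. We prove that this problem is already undecidable for seven partial permutations, and that it is decidable for at most five; the case of six remains open. With seven, no algorithm can even separate the permutoids that extend to a finite solvable permutation group from those that extend to no permutation group at all. We prove the same for permutoids whose non-identity elements are each defined on at most two points, and this bound is optimal.
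\end{abstract}

\maketitle

\section{Introduction}

It is often useful to know whether some given partial symmetries of a finite object are all induced by global symmetries of a larger finite object. For sets this is clearly so, and for graphs it is a theorem of Hrushovski \cite{Hr}. The situation changes if the global symmetries are required to multiply as the partial ones do. In 2004 Cameron \cite{Cam} posed the following problem and suggested that no algorithm solves it.

\begin{problem}\label{prob}
{\bf Given} a set $\Pi$ of $m$ partial permutations of a finite set $X$ such that
\begin{enumerate}
\item the identity map of $X$ belongs to $\Pi$, and
\item each non-empty product $p\cdot q$, with $p,q\in\Pi$, is extended by at most one element of $\Pi$,
\end{enumerate}
{\bf decide} whether the $p\in\Pi$ extend to permutations $f_p$ of a finite set $Y\supseteq X$ in such a way that $f_pf_q=f_r$ whenever $r$ extends $p\cdot q$.
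\end{problem}

Bridson and Wilton \cite{BW} call such a set $\Pi$ a \emph{permutoid}, and say that it is \emph{developable} if the answer is yes. They proved that developability is undecidable, using their theorem that one cannot tell whether a finitely presented group has a non-trivial finite quotient \cite{BWtriv}. Related undecidability results had been obtained by Steinberg \cite{St} for inverse semigroups, and by Auinger and Steinberg \cite{AS} for extensions within certain classes of finite solvable groups. In \cite{BW} the undecidability is carried by the pattern of equations $f_pf_q=f_r$. For each $m$ there are only finitely many patterns, so that argument needs $m$ to be unbounded.

We shall prove that \emph{Problem \ref{prob} is unsolvable for each fixed $m\ge7$} (Theorem \ref{t:seven}) and \emph{solvable for $m\le5$} (Theorem \ref{t:five}). The identity is counted among the $m$ elements. We have not been able to settle the one remaining case, $m=6$; see Remark \ref{r:six}. Our undecidability result is also stronger in kind: the permutoids that extend to a finite solvable permutation group are recursively inseparable from those that admit no extension even with $Y$ infinite.

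To achieve this we fix a single pattern of equations, which presents a finite extension of the product of free groups $F_2\times F_2$, and we encode a group presentation in the stabiliser of a point by means of Mihailova's fibre product \cite{Mi}. The interaction of fibre products with finite quotients has been exploited before, for example in \cite{BWiso,KMS}. The solvability for $m\le 5$ comes from an analysis of the groups that have four generators and relators of length at most three.

In the final section we bound the domains of the partial permutations instead of their number. Here the threshold can be found exactly: the problem is trivial for domains with one point and unsolvable for domains with at most two (Theorem \ref{t:two}).

\section{Permutoids and profinite closures}\label{s:defns}

We largely follow the terminology of \cite{BW}. A \emph{partial permutation} of $X$ is a bijection from one non-empty subset of $X$ to another. The product $p\cdot q$ is the map $x\mapsto p(q(x))$, on the set where this makes sense. It is \emph{defined} if that set is non-empty, and the phrase ``$r$ extends $p\cdot q$'' includes the assertion that $p\cdot q$ is defined.

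\begin{definition}
A \emph{permutoid} $(\Pi;X)$ is a set $\Pi$ of partial permutations of $X$ satisfying conditions (1) and (2) of Problem \ref{prob}. Its \emph{elements} are the members of $\Pi$, and it is \emph{finite} if $X$ is. It is \emph{rigid} if no two distinct elements agree at any point. (Rigidity implies condition (2).)

A \emph{completion} is a set $Y\supseteq X$, possibly infinite, with permutations $f_p$ of $Y$ extending the $p\in\Pi$, such that $f_pf_q=f_r$ whenever $r$ extends $p\cdot q$. It is a \emph{development} if $Y$ is finite. It is \emph{solvable} if the $f_p$ generate a solvable group. It is \emph{strict} if, for all $p,q,r\in\Pi$, the permutations $f_pf_q$ and $f_r$ are equal as soon as they agree at one point.
\end{definition}

Thus a completion is an action, extending the given partial maps, of the \emph{universal group}
$$
\G(\Pi;X)=\<\Pi\mid pq=r \text{ whenever $r$ extends $p\cdot q$}\>.
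$$
The generator $1_X$ is trivial in this group. So if $|\Pi|=m$, then $\G(\Pi;X)$ has a presentation with $m-1$ generators and relators of length at most three.

The \emph{profinite closure} $\overline H$ of a subgroup $H\le\G$ is the intersection of the finite-index subgroups that contain $H$. The group $\G$ is \emph{LERF} if $\overline H=H$ for all finitely generated $H$. The \emph{closure problem} for a finitely presented group $\G$ asks, given words $g,h_1,\dots,h_n$, whether $g\in\overline{\<h_1,\dots,h_n\>}$.

The translation between extension problems and closures is well known in the setting of free groups \cite{HL,MSW,Sta}; we need the following version. Given a finite permutoid $(\Pi;X)$, form the graph with vertex set $X$ and with an edge from $x$ to $p(x)$, labelled $p$, for each $p\in\Pi$ and $x\in\dom(p)$. In each component $C$ choose a vertex $o_C$. For each $x\in C$ choose a word $g_x$ in $\Pi^{\pm1}$ that carries $o_C$ to $x$, and let
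$$
H_C=\<g_{p(x)}^{-1}\,p\,g_x \mid p\in\Pi,\ x\in C\cap\dom(p)\>\le\G(\Pi;X).
$$

\begin{lemma}\label{l:closure}
The permutoid $(\Pi;X)$ has a completion if and only if $g_y^{-1}g_x\notin H_C$ for all $C$ and all distinct $x,y\in C$. It is developable if and only if $g_y^{-1}g_x\notin\overline{H_C}$ for all such $C,x,y$.
\end{lemma}

\begin{proof}
In a completion, the stabiliser of $o_C$ contains $H_C$ and contains none of the elements $g_y^{-1}g_x$. In a development it also has finite index. Conversely, suppose that for each $C$ we have a subgroup $U_C\ge H_C$ that avoids these finitely many elements. Then $x\mapsto g_xU_C$ embeds $X$ in $Y=\coprod_C\G(\Pi;X)/U_C$, and $pg_xU_C=g_{p(x)}U_C$, so $Y$ is a completion. For the first assertion take $U_C=H_C$. For the second, $U_C$ can be chosen to have finite index.
\end{proof}

We write $\BS(1,\pm2)=\<a,t\mid tat^{-1}=a^{\pm2}\>=\Z[\frac12]\rtimes\<t\>$.

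\begin{lemma}\label{l:BS}
The closure problem is solvable in every finitely presented LERF group and in the two groups $\BS(1,\pm2)$. Every proper quotient of $\BS(1,\pm2)$ is virtually cyclic.
\end{lemma}

\begin{proof}
In any finitely presented group, a search through the finite quotients will eventually detect that $g\notin\overline H$, if this is so. It is therefore enough to enumerate $\overline H$ from a finite generating set of $H$. This can be done if $\overline H=H$.

Let $B=\BS(1,\pm2)$ and $M=\Z[\frac12]$. A subgroup of $M$ that is normalised by an element of $B\smallsetminus M$ is an ideal of $M$, so it is zero or has finite index in $M$. Since $M$ is its own centraliser, it meets every non-trivial normal subgroup of $B$ non-trivially. The last assertion follows.

One can check from the generators of $H$ whether $H\le M$. If not, then either $H\cap M\neq0$ and $H$ has finite index in $B$, or $H\cap M=0$ and $H$ is the intersection of the finite-index subgroups $H\cdot kM$ with $k$ odd. Either way $\overline H=H$. Suppose that $H\le M$. Finite quotients of $M$ have odd order, so $\overline H$ contains the ideal $I$ generated by $H$, which is the normal closure of $H$. As $B/I$ is residually finite, $\overline H=I$, and this can be enumerated.
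\end{proof}

\section{Cameron permutoids of group actions}\label{s:cameron}

Cameron \cite{Cam} obtained permutoids by restricting the left-regular action of a group to a ball (see \cite[\S3]{BW}). We apply the same idea to actions that are not free.

Let a group $G$ act on a set $Y$, and let $S\subseteq G$ be a finite set containing $1$. Call a point $o\in Y$ \emph{$S$-generic} if
$$
s_1s_2\,o=s_3\,o\ \Longrightarrow\ s_1s_2=s_3\qquad\text{for all } s_1,s_2,s_3\in S.
$$
Let $o$ be such a point, let $D\subseteq Y$ be a finite set containing $So$, and put $X=SD$. Let $p_1=1_X$, and for $s\in S\smallsetminus\{1\}$ let $p_s$ be the restriction of $s$ to $D$. Write $\mathcal C(S,D)=(\{p_s\mid s\in S\};X)$.

\begin{lemma}\label{l:cameron}
$\mathcal C(S,D)$ is a permutoid with $|S|$ elements, in which $p_{s_3}$ extends $p_{s_1}\cdot p_{s_2}$ if and only if $s_1s_2=s_3$. The action on $Y$ is a completion. If every point of $Y$ is $S$-generic, then the permutoid is rigid and this completion is strict.
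\end{lemma}

\begin{proof}
The maps $p_s$ take distinct values at $o$. Every product $p_{s_1}\cdot p_{s_2}$ is defined at $o$, so if $p_{s_3}$ extends it then $s_1s_2=s_3$. Conversely, suppose that $s_1s_2=s_3$. If $s_2=1$, then $p_{s_1}\cdot p_{s_2}=p_{s_3}$. If not, then the domain of $p_{s_1}\cdot p_{s_2}$ lies in $D$, so $p_{s_3}$ extends it. The remaining assertions follow directly from the definitions.
\end{proof}

For the rest of this section and the next we fix the group
$$
G=\<a,t\mid t^4,\ [a,tat^{-1}]\>.
$$
It is a quotient of the Burns--Karrass--Solitar group \cite{BKS}, whose connection with right-angled Artin groups was used by Niblo and Wise \cite{NW}. Put $a_i=t^iat^{-i}$ for $i\in\Z/4$. Then $G=K\rtimes\<t\>$, where $t$ has order $4$ and
$$
K=\<a_0,a_1,a_2,a_3\mid [a_i,a_{i+1}]\ (i\in\Z/4)\>=F(a_0,a_2)\times F(a_1,a_3).
$$
Let
$$
S=\{1,a,b,c,t,d,e\},\quad\text{where } b=a_1,\ c=a_0a_1,\ d=a_1t,\ e=t^2 .
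$$
On the six non-trivial elements of $S$, the group $G$ is presented by the relations
\begin{equation}\label{e:six}
ab=c,\quad ba=c,\quad ta=d,\quad bt=d,\quad tt=e,\quad ee=1 .
\end{equation}

For $k\ge3$, let $N_k$ be the kernel of the map $K\to(\Z/k)^4$ that records exponent sums modulo $k$. It is normal in $G$, and $G/N_k$ is finite and metabelian. Moreover $N_k$ is the direct product of two free groups of rank $k^2+1$, and bases for these can be computed from $k$.

\begin{lemma}\label{l:generic}
If $k\ge 3$ and $U\le N_k$, then every point of $G/U$ is $S$-generic.
\end{lemma}

\begin{proof}
All point stabilisers lie in $N_k$, so it suffices to show that $s_1s_2\equiv s_3 \pmod{N_k}$ implies $s_1s_2=s_3$. Each element of $S$ has the form $ut^j$ with $u\in\{1,a_0,a_1,a_0a_1\}$. Write $s_3$ in this way. We have $s_1s_2=vt^i$, where $v$ is a positive word in $a_0,\dots,a_3$ in which no letter occurs more than twice. The congruence gives $t^i=t^j$ and, since $k\ge3$, it shows that $v$ is a rearrangement of $u$. As $a_0$ and $a_1$ commute, $v=u$ in $G$.
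\end{proof}

\section{Seven partial permutations}\label{s:seven}

\begin{theorem}\label{t:seven}
Fix $m\ge7$. There is no algorithm that halts on every finite rigid permutoid with $m$ elements, answers yes if it has a solvable development, and answers no if it has no completion. In particular, developability is undecidable for permutoids with $m$ elements.
\end{theorem}

\begin{remark}
The theorem applies at once to every property that is implied by the existence of a solvable development and implies the existence of a completion. For example, it remains undecidable whether the required permutations exist if one allows $Y$ to be infinite, or if one insists that they generate a finite solvable group.
\end{remark}

Kharlampovich, Myasnikov and Sapir \cite{KMS} proved that \emph{for every recursive function $f$ there is a finitely presented, residually finite, solvable group whose word problem cannot be solved in time $O(f(n))$}. We use this through the following consequence; compare Rauzy \cite{Ra}, who draws a similar conclusion from it.

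\begin{lemma}\label{l:KMS}
There is no algorithm that halts on every pair consisting of a finite presentation and a word $w$, and that correctly decides whether $w=1$ whenever the group presented is residually finite and solvable.
\end{lemma}

\begin{proof}
Given such an algorithm, let $T(n)$ be its greatest running time on inputs of size at most $n$. Then $T$ is recursive, and every finitely presented, residually finite, solvable group has word problem solvable in time $O(T(2n))$. This contradicts \cite{KMS}.
\end{proof}

Theorem \ref{t:seven} will follow from this lemma and the next proposition. The device of producing a finite list of permutoids, in place of a single one, is adapted from the use of quotient permutoids in \cite{BW}.

\begin{proposition}\label{p:list}
There is an algorithm that, given a finite presentation $\<A\mid R\>$ of a group $Q$ and a word $w\in F(A)$, produces a finite list $\LL$ of finite rigid permutoids, each with seven elements, with the following properties.
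\begin{enumerate}
\item If some member of $\LL$ has a completion, then $w\ne1$ in $Q$. If some member is developable, then $w$ survives in a finite quotient of $Q$.
\item If $w$ survives in a finite quotient $E$ of $Q$, then some member of $\LL$ has a strict development, which is solvable if $E$ is.
\end{enumerate}
\end{proposition}

\begin{proof}
By adding new generators, and adding each of them to $R$, we may assume that $|A|=k^2+1$ for some $k\ge3$. Identify $N=N_k$ with $F(A)\times F(A)$, and consider the fibre product
$$
P=\{(u,v)\in N\mid u=v\text{ in }Q\}.
$$
It is generated by the elements $(x,x)$ with $x\in A$ and $(r,1)$ with $r\in R$, since these generate a subgroup that contains the diagonal and $\<\!\<R\>\!\>\times1$. Write these generators as words $h_1,\dots,h_n$ in $a^{\pm1},t^{\pm1}$, and write $(w,1)$ as such a word $g$. Let $\ell$ be the sum of the lengths of $g,h_1,\dots,h_n$.

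Let $\LL$ consist, up to isomorphism, of all rigid permutoids that have seven elements $p_s$ $(s\in S)$, with $p_1$ the identity, are based on a set of at most $7(\ell+7)$ points, and satisfy the following two conditions.
\begin{itemize}
\item[(a)] For each of the six relations $s_1s_2=s_3$ in \eqref{e:six}, $p_{s_3}$ extends $p_{s_1}\cdot p_{s_2}$.
\item[(b)] There is a point $o$ at which the words $g,h_1,\dots,h_n$, read as products of $p_a^{\pm1}$ and $p_t^{\pm1}$, are all defined, with $h_i(o)=o$ for all $i$ and $g(o)\ne o$.
\end{itemize}
This list can be found by exhaustive search.

(1) By (a), a completion of a member of $\LL$ is an action of $G$. By (b), $P$ fixes $o$ and $(w,1)$ does not. Hence $(w,1)\notin P$, that is, $w\neq1$ in $Q$. If the action is on a finite set, choose a normal subgroup $M$ of finite index in $F(A)$ such that $M\times1$ acts trivially. Then $(w,1)\notin(M\times1)P$, so $w$ survives in $F(A)/M\<\!\<R\>\!\>$.

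(2) Let $\pi:F(A)\to Q\to E$ be the quotient map, and let
$$
U=\{(u,v)\in N\mid\pi(u)=\pi(v)\}.
$$
This subgroup has finite index in $G$, contains $P$, and does not contain $(w,1)$. Let $Y=G/U$ and let $o\in Y$ be the coset $U$. Let $D$ consist of $So$ together with the images of $o$ under all suffixes of the words $g,h_1,\dots,h_n$. Then $|D|\le\ell+7$, so $|SD|\le7(\ell+7)$. By Lemmas \ref{l:cameron} and \ref{l:generic}, $\mathcal C(S,D)$ is a rigid permutoid with seven elements that satisfies (a), and $Y$ is a strict development of it. The choice of $D$ ensures (b). So $\mathcal C(S,D)$ appears in $\LL$.

Finally, let $N_0$ be the intersection of the finitely many conjugates in $G$ of $\ker\pi\times\ker\pi$. It is normal in $G$ and contained in $U$, so it acts trivially on $Y$. The group $N/N_0$ embeds in a direct power of $E$, and $G/N$ is metabelian. So if $E$ is solvable then so is $G/N_0$.
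\end{proof}

\begin{proof}[Proof of Theorem \ref{t:seven}]
Suppose that such an algorithm exists for $m=7$. Given $\<A\mid R\>$ and $w$, run it on each member of $\LL$, and declare that $w\ne1$ if it ever answers yes. This procedure always halts. If $w=1$ in $Q$, then every answer is no, by Proposition \ref{p:list}(1). If $Q$ is residually finite and solvable and $w\neq1$, then some answer is yes, by Proposition \ref{p:list}(2). This contradicts Lemma \ref{l:KMS}.

For $m>7$, enlarge each member of $\LL$ by $m-7$ pairs of new points $y_i,y_i'$ and the $m-7$ maps $y_i\mapsto y_i'$ with one-point domains, extending the identity to the new points. The result is rigid, and a completion of it gives a completion of the original. The only products that involve a new map are products with the identity. So a solvable development of the original gives a solvable development of the enlargement: the old permutations fix the new points, and the new maps extend to transpositions. Now argue as before.
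\end{proof}

\begin{remark}
The last sentence of Theorem \ref{t:seven} does not depend on \cite{KMS}. By Proposition \ref{p:list}, some member of $\LL$ is developable if and only if $w$ survives in a finite quotient of $Q$. Slobodskoi \cite{Sl} constructed a finitely presented group $Q$ for which the latter condition is undecidable; see \cite[Theorem 2.1]{BWtriv}.
\end{remark}

It does not help to know in advance that the only obstruction is the finiteness of $Y$.

\begin{corollary}
For $m\ge7$, no algorithm decides developability for those finite permutoids with $m$ elements that have a completion, even if it is allowed to behave arbitrarily on other inputs.
\end{corollary}

\begin{proof}
The developable permutoids can be enumerated, and by Lemma \ref{l:closure} so can the permutoids with no completion. Given such an algorithm, a permutoid with $m$ elements would be non-developable exactly when it had no completion or the algorithm answered no. The non-developable ones could then be enumerated too, contrary to Theorem \ref{t:seven}.
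\end{proof}

\section{Five partial permutations}\label{s:five}

\begin{theorem}\label{t:five}
\begin{enumerate}
\item There is an algorithm that determines whether a finite permutoid with at most five elements is developable.
\item A finite permutoid with at most four elements is developable whenever it has a completion. This is false for five elements.
\end{enumerate}
\end{theorem}

The main step is to identify the universal groups that can occur.

\begin{proposition}\label{p:class}
Let $\G$ be a group with a presentation that has $n\le4$ generators and relators of length at most three. Then either $\G$ is LERF, or $n=4$ and $\G\cong\BS(1,\pm2)$.
\end{proposition}

We need the following standard facts. Virtually polycyclic groups \cite{Ma}, free groups \cite{Ha}, surface groups and the groups $F_r\times\Z$ \cite{Sc} are LERF. The property passes to finite-index overgroups \cite{Sc}, and to free products, possibly with a finite subgroup amalgamated \cite{AG}. In particular, the following groups are LERF.
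\begin{itemize}
\item Finitely generated groups that have a cyclic normal subgroup with virtually free quotient. These are virtually $F_r$ or $F_r\times\Z$. (We count finite groups as virtually free.)
\item The $2$-orbifold groups
$$
\Delta(p,q,r)=\<x,y,z\mid xyz,x^p,y^q,z^r\>,\qquad
\Theta(q,r)=\<x,y,z\mid x^2yz,y^q,z^r\>,
$$
where $1\le p,q,r\le\infty$ and an infinite exponent means that the relator is omitted. These are virtually free or virtually surface groups. We refer to the $\Delta(p,q,r)$ as \emph{triangle groups}.
\end{itemize}
Recall also that $\Delta(p,q,r)$ is virtually abelian if $p,q,r\le3$, and that
\begin{equation}\label{e:vfree}
\Delta(p,q,r)\text{ is virtually free if $p\le2$, $q\le3$ and $r\in\{1,2,3,\infty\}$.}
\end{equation}
By Lemma \ref{l:BS}, a quotient of $\BS(1,\pm2)$ is either LERF or $\BS(1,\pm2)$ itself.

\begin{proof}[Proof of Proposition \ref{p:class}]
Call a relator of length three a \emph{triangle} if it involves three different generators. Among the presentations of $\G$ with relators of length at most three, choose one with the fewest generators and, subject to that, the fewest triangles. Then no generator is trivial in $\G$, and none is equal in $\G$ to another generator or its inverse, since otherwise it could be eliminated.

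We may therefore assume that each relation is a triangle, a \emph{power relation} $x^2=1$ or $x^2=x^{-1}$, or a \emph{root relation} $x^2=y^{\pm1}$, where $x$ and $y$ are distinct generators. We may also assume that each $x^2$ is the left-hand side of at most one relation. Indeed, by the previous paragraph two such relations can only be $x^2=y$ and $x^2=y^{-1}$, and the second can be replaced by $y^2=1$. We shall freely rename generators and replace them by their inverses.

\smallskip
\noindent\emph{Case 1: there are no triangles.}
Draw an arrow from $x$ to $y$ for each root relation $x^2=y^{\pm1}$. Since $\G$ is the free product of the groups defined by the components of this graph, we may assume that the graph is connected. At most one arrow leaves each vertex, so there is a vertex $z$ that can be reached from every other; it is either a sink or lies on the unique directed cycle. Then $z$ is a power of every generator, so it is central. In $\G/\<z\>$ the generators on the cycle, if there is one, are trivial. The remaining generators are adjoined one at a time, each as a square root of an element of finite order. So $\G/\<z\>$ is the fundamental group of a finite tree of finite groups, and is virtually free.

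\smallskip
\noindent\emph{Case 2: some three generators $a,b,c$ support two triangles, or a triangle and a root relation.}
Let $\Lambda$ be the group defined by $a,b,c$ and the relations that involve only them. We may take one triangle to be $abc$. If there is a root relation among $a,b,c$, then $\Lambda$ is cyclic. Otherwise the second triangle can be written $a^{\pm1}b^{\pm1}c^{\pm1}$. It has at least two negative exponents, for otherwise it could be deleted or replaced by a power relation. So, after a cyclic relabelling, $\Lambda$ is a quotient of
$$
\<a,b,c\mid abc,\ a^{-1}b^{-1}c^{-1}\>\cong\Z^2\quad\text{or of}\quad\<a,b,c\mid abc,\ ab^{-1}c^{-1}\>.
$$
The latter is the Klein bottle group, with $b^{-1}ab=a^{-1}$ and $c^2=b^{-2}$. In all cases $\Lambda$ is polycyclic, and for each $x\in\{a,b,c\}$ the subgroup $\<x^2\>$ is normal in $\Lambda$ with virtually cyclic quotient.

If there is no fourth generator $d$, or if $d$ occurs exactly once in some relator, then $\G$ is a quotient of $\Lambda$. Otherwise $\G$ is either the free product of $\Lambda$ and a cyclic group, or $\<\Lambda,d\mid d^2=x^{\pm1}\>$ with $x\in\{a,b,c\}$. In the last case $\<x^2\>$ is normal in $\G$. The quotient is an amalgam of a virtually cyclic group and a finite group, so it is virtually free.

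\smallskip
From now on we assume that Case 2 does not hold.

\smallskip
\noindent\emph{Case 3: there is exactly one triangle, $abc$.}
Every root relation involves the fourth generator $d$. Suppose first that $d^{\pm1}$ is the right-hand side of one of them, say $a^2=d^{\pm1}$. If there is also a relation $b^2=d^{\pm1}$ or $c^2=d^{\pm1}$, then $\G$ is a quotient of the Klein bottle group $\<x,y\mid x^2=y^2\>$. If there is a relation $d^2=b^{\pm1}$ or $d^2=c^{\pm1}$, then $\G$ is cyclic. Otherwise, eliminating $d$ leaves only $abc$ and powers of $a,b,c$, so $\G$ is a triangle group.

Now suppose that $d^{\pm1}$ is not a right-hand side of any root relation. The generators $a,b,c$ and the relations among them define a group $\Lambda=\Delta(p,q,r)$. Either $\G$ is the free product of $\Lambda$ and a (possibly trivial) cyclic group, or, after relabelling, $\G=\<\Lambda,d\mid d^2=a^{\pm1}\>$. The latter is an amalgam of $\Lambda$ and a finite group if $p<\infty$, and is $\Theta(q,r)$ if $p=\infty$.

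\smallskip
\noindent\emph{Case 4: there are exactly two triangles.}
They are supported on $\{a,b,c\}$ and $\{a,b,d\}$, say, and any root relation is between $c$ and $d$. We may assume that the triangles read $c=ab$ and $d=ba$, $ab^{-1}$ or $a^{-1}b$. Replacing $(a,b,c,d)$ by $(b^{-1},a^{-1},c^{-1},d^{-1})$ turns the third possibility into the second.

Suppose that $d=ba=a^{-1}ca$. If there is a root relation, then $\G$ is a quotient of $\BS(1,\pm2)$. If not, then $\G$ is a triangle group.

Suppose that $d=ab^{-1}$. Then $b$ and $c$ generate $\G$, and $d^{-1}c=b^2$. Assume first that there is a root relation. Inverting $b$ interchanges $c$ and $d$, so we may take this relation to be $c^2=d^{\pm1}$. If $d=c^2$, then $c=b^{-2}$ and $\G$ is cyclic. If $d=c^{-2}$, then $b^2=c^3$ is central. The remaining relators are powers of $b$ and $c$, and possibly the square or cube of $a=cb^{-1}$. So $\G/\<b^2\>$ is virtually free, by \eqref{e:vfree}.

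If there is no root relation, then
$$
\G=\<a,b\mid a^p,\ b^q,\ (ab)^r,\ (ab^{-1})^s\>,\qquad p,q,r,s\in\{2,3,\infty\}.
$$
This presentation is symmetric in $a$ and $b$, so we may assume that $q\le p$. If $q=2$ or $r=\infty$, then $\G$ is a triangle group. If $p=q=3$ and $r<\infty$, then $\G$ is a quotient of $\Delta(3,3,r)$, so it is virtually abelian. Otherwise $p=\infty$ and
$$
\G=\<b,c,d\mid d^{-1}c=b^2,\ b^q,\ c^r,\ d^s\>,
$$
which is a triangle group if $q=3$ and is one of the groups $\Theta$ if $q=\infty$.

\smallskip
\noindent\emph{Case 5: there are at least three triangles.}
Any three of them have a generator in common, and between them they cover every pair of generators. So there are no root relations. Consider three triangles, supported on $\{a,b,c\}$, $\{a,b,d\}$ and $\{a,c,d\}$. The first two express $c^{\pm1}$ and $d^{\pm1}$ in the form $a^{\pm1}b^{\pm1}$. On substitution, the third becomes a word with two letters $b^{\pm1}$ and three letters $a^{\pm1}$. Up to conjugacy and inversion it is
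$$
b\,a^i\,b^{\varepsilon}a^j,\qquad\varepsilon=\pm1,\quad |i|+|j|\in\{1,3\}.
$$
Suppose that $\varepsilon=-1$. If $ij=0$, then the third triangle could be replaced by $a$ or $a^3$, contrary to our choice of presentation. So $\{|i|,|j|\}=\{1,2\}$, and $\G$ is a quotient of $\BS(1,\pm2)$. Suppose that $\varepsilon=1$, and put $u=ba^i$. Then $a$ and $u$ generate $\G$, and the relation reads $u^2=a^{i-j}$. If $|i-j|=1$, then $\G$ is cyclic. We are left with the case $u^2=a^{\pm3}$, in which $a^3$ is central.

If there are exactly three triangles, the other relations are power relations. In $\<u,a\mid u^2,a^3\>$, each of $b,c,d$ is conjugate to some $(ua^l)^{\pm1}$, and hence to $u$ or $(ua)^{\pm1}$. So $\G/\<a^3\>$ is virtually free, by \eqref{e:vfree}.

If there are four triangles, then the above argument applies with any generator in the role of $a$. So either $\G$ is a quotient of $\BS(1,\pm2)$, or the cubes of all four generators are central. In the latter case $\G$ is a central extension of a quotient of $\Delta(3,3,3)$ by a finitely generated abelian group, so it is virtually polycyclic.

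\smallskip
The groups $\BS(1,\pm2)$ arose only in Cases 4 and 5, where there are four generators. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:five}]
Permutoids with at most five elements give rise to only finitely many presentations of universal groups. By Proposition \ref{p:class} and Lemma \ref{l:BS}, the closure problem is solvable for each of them, and (1) follows from Lemma \ref{l:closure}. With at most four elements the universal group is LERF, so the two conditions in Lemma \ref{l:closure} coincide.

For the last assertion, let $B=\<a,t\mid tat^{-1}=a^2\>$ act on $B\sqcup B/\<a^2\>$, and let $y$ be the coset $\<a^2\>$. Take $S'=\{1,a,a^2,t,ta\}$ and $D=S'\cup\{y\}$. The point $1\in B$ is $S'$-generic, so by Lemma \ref{l:cameron}, $\mathcal C(S',D)$ is a permutoid with five elements that has a completion. In any completion, the permutation $f$ extending $p_a$ is conjugate to $f^2$, and $f^2(y)=y\ne f(y)$. In a development $f$ would have odd order, which is impossible.
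\end{proof}

\begin{remark}\label{r:six}
Theorems \ref{t:seven} and \ref{t:five} leave open the case $m=6$. To prove decidability there, it would suffice to solve the closure problem in finitely many groups, each with five generators and relators of length at most three. These groups are considerably more complicated than those in Proposition \ref{p:class}. Deleting $e$ and the last two relations from \eqref{e:six} gives $\<a,t\mid[a,tat^{-1}]\>$, which is not LERF \cite{BKS}. The free-by-cyclic group $\<a,b\mid a^2b^2a=b\>$ also occurs, with generators $a,b,a^2,a^2b,a^2b^2$, and we do not know how to solve its closure problem. We expect that seven is the true threshold, but we have no proof.
\end{remark}

\section{Permutoids with small domains}\label{s:two}

The permutoids in Section \ref{s:seven} have few elements, with large domains. At the opposite extreme, say that a permutoid has \emph{width at most $k$} if each element other than the identity is defined on at most $k$ points.

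\begin{theorem}\label{t:two}
\begin{enumerate}
\item Every finite permutoid of width at most one is developable.
\item There is no algorithm that halts on every finite rigid permutoid of width at most two, answers yes if it has a solvable development, and answers no if it has no completion.
\end{enumerate}
\end{theorem}

Part (2) is obtained from Proposition \ref{p:list} by cutting each partial permutation into single arrows and then tying the pieces together.

\begin{lemma}\label{l:cut}
From a finite rigid permutoid $(\Pi;X)$ one can construct a finite rigid permutoid $(\Pi';X')$ of width at most two with the following properties.
\begin{enumerate}
\item If $(\Pi';X')$ has a completion, then so does $(\Pi;X)$.
\item If $(\Pi;X)$ has a strict solvable development, then $(\Pi';X')$ has a solvable development.
\end{enumerate}
\end{lemma}

\begin{proof}
For $p\in\Pi\smallsetminus\{1_X\}$ and $x\in\dom(p)$, let $p|_x$ be the restriction of $p$ to $\{x\}$. Number from $1$ to $n$ the triples $(p,x,x')$ in which $p\ne1_X$ and $x,x'$ are distinct points of $\dom(p)$. For the $j$-th triple, adjoin to $X$ two new points $v_j,v_j'$, and define
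$$
\alpha_j:\ x\mapsto v_j,\ \ x'\mapsto v_j';\qquad\qquad
\beta_j:\ p(x)\mapsto v_j,\ \ p(x')\mapsto v_j'.
$$
Let $X'$ be the enlarged set, and let $\Pi'$ consist of $1_{X'}$ and all the maps $p|_x$, $\alpha_j$ and $\beta_j$. Since $\Pi$ is rigid, the arrows $p|_x$ are distinct and $p(x)\ne x$. It follows that $(\Pi';X')$ is a rigid permutoid.

(1) The map $\alpha_j$ extends both $\beta_j\cdot p|_x$ and $\beta_j\cdot p|_{x'}$. So, in a completion of $(\Pi';X')$, all the arrows $p|_x$ that come from a given $p$ receive the same permutation $f_p$, and $f_p$ extends $p$. Let $f_{1_X}$ be the identity. Suppose that $r$ extends $p\cdot q$ in $\Pi$. If $p$ or $q$ is $1_X$, then $r$ is the other one, by rigidity, so $f_pf_q=f_r$. Otherwise choose $x\in\dom(p\cdot q)$. Then $p|_{q(x)}\cdot q|_x$ is extended by $r|_x$, or by $1_{X'}$ if $r=1_X$, and again $f_pf_q=f_r$.

(2) Let $Y$ be the given development, with permutations $f_p$, and let $Y'=Y\times\Z/(n+1)$. Let the $f_p$ act on the first coordinate, and let $\sigma$ add $1$ to the second. Embed $X'$ in $Y'$ by identifying $X$ with $X\times\{0\}$ and, for the $j$-th triple $(p,x,x')$, putting $v_j=(p(x),j)$ and $v_j'=(p(x'),j)$. Extend $1_{X'}$ by the identity, $p|_x$ by $f_p$, $\beta_j$ by $\sigma^j$, and $\alpha_j$ by $\sigma^jf_p$. These permutations generate a solvable group, and each has the form $\sigma^if_q$ with $q\in\Pi$.

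Suppose that one element of $\Pi'$ extends the product of two others. Then the corresponding permutations $(\sigma^{i_1}f_{q_1})(\sigma^{i_2}f_{q_2})$ and $\sigma^{i_3}f_{q_3}$ agree at a point. Hence $\sigma^{i_1+i_2}=\sigma^{i_3}$, and $f_{q_1}f_{q_2}$ agrees with $f_{q_3}$ at a point of $Y$. By strictness $f_{q_1}f_{q_2}=f_{q_3}$, so the two permutations are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:two}]
For (1), identify $X$ with a cyclic group. Each element of the permutoid is then the restriction of a unique translation. Two translations that agree at a point are equal, so these translations form a development.

For (2), apply Lemma \ref{l:cut} to each member of the list $\LL$ in Proposition \ref{p:list}. If $w=1$ in $Q$, then none of the resulting permutoids has a completion. If $w$ survives in a finite solvable quotient of $Q$, then one of them has a solvable development. As in the proof of Theorem \ref{t:seven}, an algorithm of the kind described would contradict Lemma \ref{l:KMS}.
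\end{proof}

\end{document}
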